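# Complete Local Reasoning Over Topologies Without Normalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Farzan showed that local reasoning is complete for universally quantified invariants of parameterized programs over topologies. When a family contains a basis of small programs, an assertion is an invariant of the family exactly when it is an invariant of the basis, and the search for one reduces to a finite system of Horn clauses. This paper gives a simpler proof of these results, at full strength, from two substitution arguments. Renaming the variables of a clause gives the cut-off. Replacing atoms by truth values gives a complete template for the search. Their normalization procedure, and the definability theory behind it, are not needed.

## 1 Introduction

A safety proof for a parameterized program has to cover infinitely many instances at once. A common form of proof is an *Ashcroft invariant*: an inductive invariant with $k$ universal quantifiers over the nodes of the communication topology.

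For identical threads that share boundedly many variables, such invariants can be found by reasoning about a few threads at a time [HMP17]. Cheng and Farzan [CF26a] extend this to a rich class of topologies. They first prove a *cut-off theorem*, by transporting states, transitions and satisfaction between programs. They then classify node tuples up to local isomorphism, construct a defining formula for each class, and normalize invariants in four steps. Finally, they pass through Hoare triples to constrained Horn clauses (CHCs). How much of this does completeness require?

An example shows how little is needed. Consider a ring of processes $p_0,\dots,p_{m-1}$ and integer cells $c_0,\dots,c_{m-1}$, where $m\ge 4$. Functions $\mathtt l$ and $\mathtt r$ send $p_i$ to $c_i$ and $c_{i+1 \bmod m}$, and fix every cell. Each process executes `right := left + 1`. Writing $\mu(u)$ for the value at node $u$, take the candidate invariant $\forall\nu.\ \mu(\mathtt l(\nu))\ge0$. A step of $p_0$ preserves its instance at $p_1$ if

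$$x_{c_0}\ge0\land\dots\land x_{c_{m-1}}\ge0\ \land\ x'_{c_1}=x_{c_0}+1\ \land\ (\text{all else unchanged})\ \Rightarrow\ x'_{c_1}\ge0 .$$

Delete the premises that mention nodes outside the arc $c_0\,p_0\,c_1\,p_1\,c_2$. What remains is the corresponding condition for the program on that arc. The small clause *subsumes* the large one.

The thesis of this paper is that everything follows from this observation and a pigeonhole argument. In Section 4, subsumption gives the cut-off theorem, with one argument for all three kinds of verification condition. Only finitely many finite topologies then matter, and on them there are only finitely many different terms. In Section 5, this makes every assertion a substitution instance of one template. In Section 6, the verification conditions of the template are the desired CHC system.

We obtain Theorems 4.1, 4.2, 6.1 and 6.4 of [CF26a] with no added hypotheses. Appendix A contains the complete proofs, which rely on no outside results.

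## 2 Background

**Structures and Embeddings.** Structures are nonempty, and constants count as nullary function symbols. An *atom* is an equation between terms or a predicate symbol applied to terms. The *neighbourhood* $N(\vec v)$ is the substructure generated by $\vec v$; its elements are the values $t(\vec v)$ of terms.

An *embedding* $f$ is an injection that commutes with the functions and preserves and reflects the predicates. Thus, for every term $t$ and atom $\gamma$,

$$t(f(\vec v))=f(t(\vec v))\qquad\text{and}\qquad \gamma(f(\vec v))\iff\gamma(\vec v).\tag{E}$$

In particular, $f$ maps $N(\vec v)$ isomorphically onto $N(f(\vec v))$.

**Constrained Horn Clauses.** Fix a structure $\mathbb D$ of program data. A *data formula* is a first-order formula over its vocabulary. It is *valid* if it holds in $\mathbb D$ under every assignment.

A *CHC* is an implication whose premises are data formulas or applications of unknown predicates to variables, and whose head is such an application or $\bot$. A *solution* of a finite CHC system substitutes data formulas for the unknowns so that every clause is valid. Substitutions always avoid capturing variables.

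## 3 Parameterized Programs and Their Verification Conditions

We recall the model of [CF26a], bundling each program with its safety specification.

### 3.1 Programs Over a Family of Topologies

A *topology* $\mathbb T$ is a finite structure over a fixed node vocabulary. Each node $u$ has data variables $x_u$ and $x'_u$ for its current and next value. A *state* assigns a value in $\mathbb D$ to every $x_u$.

A *program* over $\mathbb T$ gives each node $v$ three data formulas. The formulas $\mathsf{init}(v)$ and $\mathsf{error}(v)$ use the variables $x_u$ with $u\in N(v)$. The formula $\mathsf{step}(v)$ may also use their primed copies. A state is *initial* if it satisfies every $\mathsf{init}(v)$, and *erroneous* if it satisfies some $\mathsf{error}(v)$. A *transition* is a pair of states that, for some $v$, satisfies $\mathsf{step}(v)$ and agrees outside $N(v)$.

*Renaming by* a map $f$ on nodes replaces each $x_u$ by $x_{f(u)}$ and each $x'_u$ by $x'_{f(u)}$. A *parameterized program* is a family $\mathcal P=\{\mathbf P_i\}_{i\in\mathcal I}$ of programs over topologies $\mathcal T=\{\mathbb T_i\}_{i\in\mathcal I}$ with the following symmetry.

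> **(Sym)** Let $u\in\mathbb T_j$ and $v\in\mathbb T_i$, and let $\beta:N(u)\to N(v)$ be an isomorphism with $\beta(u)=v$. Renaming by $\beta$ turns $\mathsf{init}_j(u)$, $\mathsf{error}_j(u)$ and $\mathsf{step}_j(u)$ into formulas equivalent to $\mathsf{init}_i(v)$, $\mathsf{error}_i(v)$ and $\mathsf{step}_i(v)$, respectively.

In computability statements, a program is *given* by its topology, its neighbourhoods and these formulas.

### 3.2 Ashcroft Invariants as Clauses

An *Ashcroft assertion of width $k$* is a sentence $\Phi=\forall\nu_1,\dots,\nu_k.\ \varphi$ with node variables $\nu_1,\dots,\nu_k$. Its *matrix* $\varphi$ uses the node vocabulary, the data vocabulary, and a symbol $\mu:\mathsf{Node}\to\mathsf{Data}$ for the state. The matrix may quantify over data but not over nodes.

The assertion is an *Ashcroft invariant* for a program if it holds in all initial states, is preserved by all transitions, and holds in no erroneous state. It is an invariant for a family if it is one for each member.

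Nodes enter $\varphi$ only through node atoms and through terms $\mu(t)$. For $\vec w\in\mathbb T^k$, the *instance* $\varphi_{\mathbb T}(\vec w)$ is the data formula obtained by replacing each node atom by its truth value at $\vec w$, and each $\mu(t)$ by the variable $x_{t(\vec w)}$. Each replacement preserves value, so a state satisfies $\Phi$ exactly when it satisfies all the instances.

The definition of an invariant therefore says that **$\Phi$ is an invariant for a program over $\mathbb T$ if and only if the following clauses are valid** for all $v\in\mathbb T$ and $\vec w\in\mathbb T^k$. A prime on a formula primes its free variables.

$$
\begin{aligned}
\mathrm{Init}(\vec w):&& \bigwedge_{u\in\mathbb T}\mathsf{init}(u)&\ \Rightarrow\ \varphi_{\mathbb T}(\vec w)\\
\mathrm{Cont}(v,\vec w):&& \bigwedge_{\vec u\in\mathbb T^k}\varphi_{\mathbb T}(\vec u)\ \land\ \mathsf{step}(v)\ \land\bigwedge_{u\in\mathbb T\setminus N(v)}x'_u=x_u&\ \Rightarrow\ \varphi_{\mathbb T}(\vec w)'\\
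\mathrm{Safe}(v):&& \bigwedge_{\vec u\in\mathbb T^k}\varphi_{\mathbb T}(\vec u)\ \land\ \mathsf{error}(v)&\ \Rightarrow\ \bot
\end{aligned}
$$

We call the tuple in the name of a clause its *anchor*. An anchor has at most $k+1$ nodes.

## 4 The Cut-Off Theorem by Subsumption

The cut-off theorem applies to families that contain enough of their own small pieces.

**Definition 4.1** ([CF26b]). A set of topologies is a *basis of rank $d$* for $\mathcal T$ if, for each $\mathbb T\in\mathcal T$, every tuple in $\mathbb T^d$ lies in the image of an embedding of some member of the set into $\mathbb T$.

**Theorem 4.1** (Cut-off; [CF26a, Theorem 4.1]). *Let $k\in\mathbb N$, and let $\mathcal P$ be a parameterized program whose topology family contains a basis $\{\mathbb T_j\}_{j\in\mathcal J}$ of rank $k+1$. An assertion of width $k$ is an Ashcroft invariant for $\mathcal P$ if and only if it is one for $\{\mathbf P_j\}_{j\in\mathcal J}$.*

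Neither the vocabulary nor the basis has to be finite here. A finite basis gives an effective check.

**Theorem 4.2** ([CF26a, Theorem 4.2]). *If this basis is finite and its programs are given, then from any $\Phi$ of width $k$ one can compute a data sentence that is valid if and only if $\Phi$ is an Ashcroft invariant for $\mathcal P$.*

Both theorems hold because a basis of rank $k+1$ covers every anchor, and validity follows anchors along embeddings.

**Lemma 4.3** (Subsumption). *Fix $\Phi$, and let $f:\mathbb T_j\hookrightarrow\mathbb T_i$ be an embedding between topologies of a parameterized program. If a clause of $\mathbf P_j$ with anchor $\vec a$ is valid, then so is the clause of $\mathbf P_i$ of the same kind with anchor $f(\vec a)$.*

As with the arc and the ring, the second clause is the first one, renamed by $f$, with extra premises.

## 5 From Ashcroft Invariants to a Single Template

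Fix $k\in\mathbb N$ and a finite set $\mathcal B$ of topologies over a finite vocabulary. We construct one template that captures every assertion of width $k$ on $\mathcal B$.

### 5.1 Finitely Many Terms

Say that two node terms in $\nu_1,\dots,\nu_k$ *agree* if they have the same value at every $\vec w\in\mathbb T^k$, for every $\mathbb T\in\mathcal B$. There are finitely many such tuples and finitely many possible values at each. So agreement has finitely many classes.

Start a list with $\nu_1,\dots,\nu_k$. Whenever a function symbol applied to listed terms gives a term that agrees with no listed term, append that term. Each addition represents a new class, so the process stops, with a list $t_1,\dots,t_n$. By induction on terms, *every term agrees with a listed term*.

### 5.2 The Template

Let $A$ be the finite set of node atoms whose arguments are listed terms. Take an $n$-ary unknown $\mathit{Inv}_B$ for each $B\subseteq A$, and define

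$$\theta:=\bigvee_{B\subseteq A}\Big(\bigwedge_{\gamma\in B}\gamma\ \land\bigwedge_{\gamma\in A\setminus B}\neg\gamma\ \land\ \mathit{Inv}_B\big(\mu(t_1),\dots,\mu(t_n)\big)\Big).$$

Substituting data formulas for the unknowns turns $\theta$ into a matrix of width $k$, which we call a *filling* of $\theta$.

Let $B(\vec w)$ be the set of atoms of $A$ that are true at $\vec w$. Only the disjunct for $B(\vec w)$ survives in the instance at $\vec w$, so

$$\theta_{\mathbb T}(\vec w)\ \equiv\ \mathit{Inv}_{B(\vec w)}\big(x_{t_1(\vec w)},\dots,x_{t_n(\vec w)}\big).\tag{T}$$

Written using (T), the clauses of Section 3.2 for $\theta$ are CHCs. A solution is precisely a filling that makes them valid.

**Lemma 5.1** (Template). *For every matrix $\varphi$ of width $k$, some filling of $\theta$ has the same instances as $\varphi$, up to equivalence, on every topology in $\mathcal B$.*

The formula to substitute for $\mathit{Inv}_B$ is $\varphi$ itself, with its node atoms evaluated according to $B$. Its connectives and data quantifiers stay where they are.

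**Example 5.1.** Let $k=1$, and let $\mathcal B$ consist of the arc from Section 1. The list is $\nu,\mathtt l(\nu),\mathtt r(\nu)$, because both functions return cells and fix cells. The three terms are all equal at a cell and pairwise different at a process. So only two unknowns occur in the clauses, one for cells and one for processes. ∎

## 6 Compositional Proof Search

Applying the template to the basis gives the completeness theorem.

**Theorem 6.1** ([CF26a, Theorem 6.1]). *Let $k\in\mathbb N$, and let $\mathcal P$ be a parameterized program over a finite node vocabulary. Given the programs over a finite basis of rank $k+1$ contained in its topology family, one can effectively construct a CHC system that has a solution if and only if $\mathcal P$ has an Ashcroft invariant of width $k$.*

The original statement also assumes *uniform local finiteness*: for each $d$, the neighbourhoods of $d$-tuples have bounded size. Our proof does not use this assumption.

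### 6.1 Downward Closure

Families such as rings contain no finite basis. For these, Cheng and Farzan use the closure $\mathsf{CL}(\mathcal P,k+1)$. It adds to $\mathcal P$ the restriction of each program to each substructure generated by $k+1$ nodes, not necessarily distinct. The closure satisfies (Sym), since passing to a substructure does not change the neighbourhoods of its nodes.

The same two lemmas prove their algorithm for the closure correct. To state the algorithm, say that two tuples of equal length have the same *type* if they satisfy the same atoms. Let $k\ge1$, and assume a finite vocabulary and uniform local finiteness. An oracle supplies finite lists of *representatives* for the types of $k$-tuples, $(k+1)$-tuples and single nodes in $\mathcal T$. For each type $r$ of $k$-tuples, fix a list of terms $\vec s_r$ that names each node of $N(\vec w)$ once when $\vec w$ has type $r$.

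For each representative $\vec a$ in the three lists, *select* the Init, Cont or Safe clause, respectively, with anchor $\vec a$ in the program restricted to $N(\vec a)$. Algorithm 1 of [CF26a] outputs the selected clauses, with an unknown $\mathit{Inv}_r(x_{\vec s_r(\vec w)})$ in place of the instance at each $\vec w$ of type $r$.

**Theorem 6.2** ([CF26a, Theorem 6.4]). *This CHC system has a solution if and only if $\mathsf{CL}(\mathcal P,k+1)$ has an Ashcroft invariant of width $k$.*

## 7 Related Work

**The Original Proof.** The model and all four theorems are due to Cheng and Farzan [CF26a], and we know of no other proof of them. The clauses of Section 3.2 are their verification conditions, written directly as data formulas. Covering the $k+1$ relevant nodes by a member of the basis is also their idea. They note in their Section 6.2 that some conditions subsume others, and use this to prune the encoding. Their earlier paper [CF26b] generates Hoare triples from finitely many by local symmetry and syntactic entailment, and is the closest precursor of Lemma 4.3.

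Our contribution is to make subsumption the whole proof of the cut-off, and to replace normalization over the infinite family by substitution over the finite basis. The table lists what each result needs beyond the rows above it.

| Result | In [CF26a] | Here |
|---|---|---|
| Cut-off | Transport of satisfaction (Lemma C.3); transport of transitions, initial states and errors (Lemma C.4); three separate derivations | Lemma 4.3 |
| Finite check | Hoare triples, their normal form and their translation (Propositions 5.4–5.6) | The same clauses |
| CHC search | Types and local isomorphisms (Proposition 5.1); a defining formula for each type, and decomposition of formulas into types (Lemma 5.2); normalization through disjunctive normal form (Theorem 5.3) | The term list and Lemma 5.1 |

**Small Models and Local Symmetry.** Checking universal invariants on small instances is an established technique. It appears in invisible invariants [PRZ01], view abstraction [AHH13], compositional cut-offs [NT16], and the small model property for protocols over topologies [AGT19]. Clause subsumption goes back to Robinson [Rob65].

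**Templates for Quantified Invariants.** Placing an unknown predicate under universal quantifiers and instantiating it to obtain CHCs is standard [BMR13, HRSY14, HMP17]. The finiteness argument of Section 5.1 is the classical one for term functions of finite algebras [Bir35], and the case split in $\theta$ is Boole's expansion.

## 8 Conclusion and Future Work

Completeness of local reasoning rests on two facts. An embedding renames a verification condition into one that subsumes its counterpart, and finitely many finite topologies distinguish only finitely many terms.

The gain is in the proof, not in the size of the encoding: our argument lists may contain repetitions that Cheng and Farzan's algorithm avoids. We have also not treated the optimizations in their Section 7. Deriving those directly from the template is a natural next step.

## A Key Proofs

**Proof of Lemma 4.3 (Subsumption).** Rename the valid clause by $f$. It stays valid, and its parts change as follows.

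- An instance $\varphi_{\mathbb T_j}(\vec u)$ becomes $\varphi_{\mathbb T_i}(f(\vec u))$, symbol for symbol, by (E). The same holds with primes.
- The formulas $\mathsf{init}_j$, $\mathsf{error}_j$ and $\mathsf{step}_j$ at a node $u$ become equivalent to those of $\mathbf P_i$ at $f(u)$, by (Sym) with $\beta=f|_{N(u)}$.
- An equation $x'_u=x_u$ with $u\notin N(v)$ becomes $x'_{f(u)}=x_{f(u)}$, and $f(u)\notin f(N(v))=N(f(v))$ by injectivity.

So the renamed clause has the same head as the clause anchored at $f(\vec a)$ and, up to equivalence, a subset of its premises. Adding premises preserves validity. ∎

**Proof of Theorems 4.1 and 4.2 (Cut-off).** An invariant for $\mathcal P$ is one for any subfamily. Conversely, suppose all clauses of the basis programs are valid, and take any clause of any $\mathbf P_i$. Its anchor can be padded to $k+1$ nodes, so it has the form $f(\vec a)$ for some embedding $f:\mathbb T_j\hookrightarrow\mathbb T_i$ with $j\in\mathcal J$. The clause is valid by Lemma 4.3.

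For Theorem 4.2, output the conjunction of the universal closures of the finitely many clauses of the basis programs. ∎

**Proof of Lemma 5.1 (Template).** Replace each maximal node term of $\varphi$ by a listed term that agrees with it. No instance on $\mathcal B$ changes, and now every node atom of $\varphi$ lies in $A$.

For $B\subseteq A$, obtain the data formula $\psi_B(y_1,\dots,y_n)$ from $\varphi$ by replacing the atoms in $B$ by $\top$, the other node atoms by $\bot$, and each $\mu(t_\ell)$ by a fresh variable $y_\ell$. By the definition of an instance,

$$\varphi_{\mathbb T}(\vec w)=\psi_{B(\vec w)}\big(x_{t_1(\vec w)},\dots,x_{t_n(\vec w)}\big).$$

By (T), substituting $\psi_B$ for each $\mathit{Inv}_B$ gives the required filling. ∎

**Proof of Theorem 6.1 (Completeness).** Let $\mathcal B$ be the basis, and output the clauses of the basis programs for $\theta$, written using (T). This system has a solution if and only if some filling of $\theta$ is the matrix of an invariant for the basis programs. The clauses depend on a matrix only through its instances. So, by Lemma 5.1, this holds if and only if the basis programs have a common invariant of width $k$. By Theorem 4.1, that holds if and only if $\mathcal P$ has one. ∎

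**Proof of Theorem 6.2 (Downward closure).** An anchor has between $1$ and $k+1$ nodes, so every selected clause belongs to a program in the closure.

Now take any clause of the closure, over a topology $\mathbb S$ and with anchor $\vec b$. Since $\mathbb S$ is a substructure of a member of $\mathcal T$, some selected clause of the same kind has an anchor $\vec a$ of the same type as $\vec b$. The map $t(\vec a)\mapsto t(\vec b)$ is well defined and injective because the two tuples satisfy the same equations. It preserves and reflects predicates because they satisfy the same predicate atoms, and it commutes with functions by construction. Hence it is an embedding $N(\vec a)\hookrightarrow\mathbb S$ that sends $\vec a$ to $\vec b$.

By Lemma 4.3, an assertion of width $k$ is therefore an invariant for the closure if and only if its selected clauses are valid. Let $\mathcal B$ be the finite set of neighbourhoods of representatives. By Lemma 5.1, such an assertion exists if and only if the selected clauses for $\theta$ have a solution.

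It remains to match our unknowns with those of the algorithm. On $\mathcal B$, every node atom in $\nu_1,\dots,\nu_k$ is equivalent to one in $A$. So $B(\vec w)$ and the type $r$ of $\vec w$ determine each other, and the unknowns occurring in the two systems correspond one to one.

Both $(t_1(\vec w),\dots,t_n(\vec w))$ and $\vec s_r(\vec w)$ list all the nodes of $N(\vec w)$, and the equalities between their entries depend only on $r$. Each argument list is thus obtained from the other by reordering, repeating and dropping entries, in a way that depends only on $r$. The corresponding substitutions of variables convert a solution of either system into a solution of the other. ∎
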